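\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Poly}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SPM}{\mathsf{SPM}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\intr}{\mathrm{int}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The Number of Maximal Pairs in a Polygonal Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the local maxima of the geodesic distance in a polygonal domain with $n$ corners. These are called maximal pairs, and the fastest published algorithms for the exact geodesic diameter search through all of them. Bae, Korman and Okamoto asked how many maximal pairs a domain can have, and placed the answer between $\Omega(n^2)$ and $O(n^7)$. We show that it lies between $\Omega(n^5)$ and $O(n^6)$. The lower bound survives perturbation of the corners, and all $\Omega(n^5)$ pairs can be made nearly diametral. It comes from a system of corridors that acts as a lens between two rooms. The upper bound rests on the following observation: five shortest paths are needed to form an interior maximal pair, but such pairs can be counted by configurations of only four.
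\end{abstract}

\section{Introduction}

A \emph{polygonal domain} $\Poly$ with $n$ corners is a compact connected region of the plane bounded by disjoint simple closed polygonal chains with $n$ sides in all. For $s,t\in\Poly$, the \emph{geodesic distance} $\dist(s,t)$ is the length of a shortest path from $s$ to $t$ inside $\Poly$. Its largest value is the \emph{geodesic diameter} $\diam(\Poly)$.

Our subject is the number of \emph{maximal pairs}, that is, of local maxima of $\dist$ on $\Poly\times\Poly$.

In a simple polygon the diameter is attained by two corners, and Hershberger and Suri~\cite{hs97} showed how to find it in linear time. Holes change the problem completely. Bae, Korman and Okamoto~\cite{bko} discovered that both points of a diametral pair may then lie in the interior. They proved that every interior maximal pair is joined by at least five shortest paths, in analogy with a theorem of O'Rourke and Schevon~\cite{os} for convex polytopes. From this they derived a list of $O(n^7)$ candidates containing all maximal pairs, and an $O(n^{7.73})$-time algorithm that tests the candidates one by one. De Berg, Miltzow and Staals~\cite{dbms} made the test faster and reached $O(n^{7.4+\epsilon})$. Wang~\cite{wang} improved the cases in which a point is confined to the boundary, but not the interior case.

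The length of the candidate list is the obstacle in this approach, and Bae et al.\ asked for the true number of maximal pairs. Their lower bound was $\Omega(n^2)$, attained already by simple polygons. The question on approximation that ends their paper was recently answered by Gao, Kisfaludi-Bak and Lid\'on~\cite{gkl}. We know of no published progress on the counting question. The nearest lower bound is the $\Omega(n^4)$ of Chiang and Mitchell~\cite{cm}, which concerns the number of different shortest path maps and does not count local maxima.

In this paper we prove that
\begin{center}
\emph{the largest number of maximal pairs in a domain with $n$ corners is $\Omega(n^5)$ and $O(n^6)$.}
\end{center}
The lower bound is the main result. It holds in a strong form: for a single threshold $R$, as close to the diameter in ratio as we like, the set of pairs at distance more than $R$ has $\Omega(n^5)$ connected components. Thus an algorithm that lists all maximal pairs needs $\Omega(n^5)$ time, however its candidates are chosen and tested. The same is true of one that lists only the nearly diametral ones. We do not close the remaining factor of $n$, and we claim no new algorithm for the diameter.

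As in the examples of~\cite{bko}, the construction joins two rooms by corridors of prescribed lengths. Two devices are added. The first is borrowed from optics: $O(k)$ corridors form a lens, which images one room onto the other and cuts $k^2$ parallel valleys into the distance function. Three lenses leave $k^4$ congruent triangles between their valleys. The second device is a set of $k$ corridors whose mouths are so distant that they act identically on all the triangles. They produce $k$ separate maxima in each.

The upper bound uses a Morse inequality for the lower envelope of convex functions. Its proof adapts the interval decomposition that Bauer and Edelsbrunner~\cite{be} used for \v{C}ech complexes. The idea of studying maximal pairs through such envelopes is from~\cite{bko}.

Section~\ref{sec:pre} fixes notation and collects the facts we use. Section~\ref{sec:convex} proves the inequality for convex functions, and Section~\ref{sec:upper} derives the upper bound from it. Section~\ref{sec:lower} gives the construction and can be read independently of those two sections. Section~\ref{sec:end} closes with remarks and open questions.

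\section{Preliminaries}\label{sec:pre}

Let $V$ be the set of corners. We regard a pair $(s,t)$ as a point of $\R^4$. A maximal pair is \emph{interior} if $s,t\in\intr\Poly$, and \emph{strict} if $\dist$ is smaller at all other nearby pairs. We use two results of Bae et al.~\cite{bko} (Theorem~2, Lemma~2 and Section~5 of the arXiv version).
\begin{itemize}
\item[(F1)] An interior maximal pair $(s,t)$ is joined by at least five shortest paths. Each passes through a corner, and $s$ lies in the interior of the convex hull of their first corners.
\item[(F2)] There are $O(n^5)$ maximal pairs that are not interior.
\end{itemize}

\paragraph{General position.}
We say that $\Poly$ is in \emph{general position} if
\begin{itemize}
\item[(G1)] no three corners are collinear;
\item[(G2)] every two corners are joined by a unique shortest path;
\item[(G3)] no point is joined to a corner by more than three shortest paths.
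\end{itemize}
These conditions hold for almost every small perturbation of the corners. This is clear for (G1). For (G2), different corner sequences have lengths that are different analytic functions of the coordinates. For (G3), suppose that four shortest paths join a point $p$ to a corner $v$. Order them by decreasing distance from $v$ of their first bends. The first bend of each path is then a bend of no later path, so the four lengths have independent gradients with respect to the corners. Equality of the lengths is therefore three independent conditions, while $p$ has only two degrees of freedom.

A small perturbation changes $\dist$ uniformly little. Indeed, the two domains are related by a piecewise affine homeomorphism that is close to the identity and has Lipschitz constants close to $1$ in both directions.

\paragraph{Shortest path map.}
For $v\in V$, the shortest path map $\SPM(v)$ subdivides $\Poly$ according to the corner sequence of the shortest path to $v$. It has $O(n)$ vertices, edges and faces, and its edges are segments and hyperbolic arcs~\cite{hs99}. We split the arcs so that each is monotone. For $u,v\in V$, put
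\[
 S(u,v):=\{s\in\Poly \mid \overline{su}\subset\Poly,\ \|s-u\|+\dist(u,v)=\dist(s,v)\}.
\]
In general position, $S(u,v)$ is a closed union of vertices, edges and faces of $\SPM(v)$. By (G1) and (G3), a point lies in at most six of these sets for each $v$, and so in $O(n)$ of them altogether.

\paragraph{Path-length function.}
For $u,v\in V$, let
\[
 \len_{u,v}(s,t):=\|s-u\|+\dist(u,v)+\|v-t\| .
\]
We define this convex function on all of $\R^4$. It is the length of a feasible path only where $s$ sees $u$ and $t$ sees $v$. To write $\dist$ as an envelope of convex functions with no such restriction, we use homotopy classes.

\begin{lemma}\label{lem:classes}
Let $Z,Z'\subset\Poly$ be compact convex sets. There is a finite family of continuous convex functions $\varphi$ on $Z\times Z'$, with pointwise minimum $\dist$, that has the following properties.
\begin{enumerate}
\item[(i)] $\varphi(s,t)$ is the length of a path $\pi_\varphi(s,t)$ from $s$ to $t$ in $\Poly$ that bends only at corners and varies continuously with $(s,t)$.
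\item[(ii)] For fixed $(s,t)$, different functions give different paths, and every shortest path occurs.
\item[(iii)] Suppose that $s,t\notin V$ and that $\pi_\varphi(s,t)$ has first corner $u$, last corner $v$, and length $\dist(u,v)$ between them. Then $\varphi\le\len_{u,v}$ near $(s,t)$, with equality at $(s,t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The domain is locally CAT(0), so its universal cover is CAT(0) \cite[II.4.1]{bh}. Fix a lift of $Z$. For each lift of $Z'$ within distance $\diam(\Poly)$ of it, let $\varphi(s,t)$ be the distance between the lifted points. There are finitely many such lifts. In a CAT(0) space the distance is jointly convex along geodesics, and geodesics are unique and vary continuously with their ends \cite[II.1.4, II.2.2]{bh}. This gives convexity, (i) and (ii).

In (iii), the segment $\overline{su}$ contains no corner but $u$, so all points of $Z$ near $s$ see $u$. The same holds at $t$. Moving the two end segments gives a path in the same class whose length is the value of $\len_{u,v}$.
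\end{proof}

\section{Counting the Local Maxima of a Convex Envelope}\label{sec:convex}

Let $f_1,\dots,f_m$ be continuous strictly convex functions on a compact convex set $C\subset\R^d$. For a nonempty index set $J$, the function $\max_{i\in J}f_i$ has a unique minimizer $x_J$ on $C$. Let $\mu_J$ be its value there. We call the family \emph{generic on $C$} if $f_i(x_J)\ne\mu_J$ whenever $i\notin J$. Since $x_J$ and $\mu_J$ do not depend on $f_i$, adding almost any constants to the functions makes the family generic.

A set $J$ is \emph{critical} if $f_i(x_J)=\mu_J$ for $i\in J$ and $f_i(x_J)>\mu_J$ for $i\notin J$. In other words, $J$ is exactly the set of functions on the lower envelope at $x_J$.

\begin{lemma}\label{lem:helly}
Let $J$ be critical, and let $F\subset C$ be a compact convex set that contains $x_J$ and on which the family is generic. Then $|J|\le\dim F+1$.
\end{lemma}
\begin{proof}
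The convex sets $\{x\in F\mid f_i(x)<\mu_J\}$, $i\in J$, have no common point. By Helly's theorem, the same is true for some $J'\subset J$ of size at most $\dim F+1$. Then $\max_{i\in J'}f_i$ has minimum $\mu_J$ on $F$, attained at $x_J$. Every function of $J$ takes this value at $x_J$, so genericity forces $J'=J$.
\end{proof}

\begin{theorem}\label{thm:convex}
If the family is generic on $C$, then the number of local maxima of $g:=\min_i f_i$ in the interior of $C$ is at most the number of critical sets of size $d$.
\end{theorem}
\begin{proof}
We first assign to each local maximum a critical set of size $d+1$. We then show that such sets are no more numerous than the critical sets of size $d$.

Let $x$ be an interior local maximum, and let $J=\{i\mid f_i(x)=g(x)\}$. If $x\ne x_J$, all functions of $J$ decrease from $x$ toward $x_J$. By convexity they all increase in the opposite direction, which is impossible. So $x=x_J$ and $J$ is critical. Suppose that $|J|\le d$, and choose a subgradient at $x$ of each function of $J$. Any $d$ vectors of $\R^d$ lie in a closed half-space through the origin, so some nonzero direction has nonnegative inner product with all these subgradients. By strict convexity, all functions of $J$ increase in that direction, again a contradiction. With Lemma~\ref{lem:helly} we get $|J|=d+1$, and $J$ determines $x$.

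Now view the nonempty index sets as the faces of a simplex, and group them by the pair $(x_J,\mu_J)$. For the group with pair $(x,\mu)$, put
\[
 B:=\{i\mid f_i(x)=\mu\},\qquad T:=\{i\mid f_i(x)\le\mu\}.
\]
Each member $J$ of the group is contained in $T$, and contains $B$ by genericity. Near $x$ we have $\max_J f_i=\max_B f_i$, so $x$ minimizes $\max_B f_i$ locally, hence globally. It follows that the group is exactly the interval $\{J\mid B\subset J\subset T\}$. It is a single set precisely when that set is critical.

If $J'\subset J$, then $\mu_{J'}\le\mu_J$. In the case of equality $x_{J'}=x_J$, by uniqueness of the minimizer. Hence adding the groups in order of increasing $\mu$ builds the simplex through a sequence of subcomplexes. If $B\ne T$, fix $i\in T\setminus B$ and add the group in pairs $J$, $J\cup\{i\}$, in order of size. Each pair is the reverse of an elementary collapse, and does not change the homotopy type.

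The simplex is therefore homotopy equivalent to a cell complex with one cell of dimension $|J|-1$ for each critical set $J$, as in discrete Morse theory~\cite{be,forman}. By Lemma~\ref{lem:helly}, this complex has no cells of dimension above $d$. Its $d$-th homology group vanishes, so the boundary map from its $d$-cells to its $(d-1)$-cells is injective. The theorem follows.
\end{proof}

\section{An Upper Bound on the Number of Maximal Pairs}\label{sec:upper}

The purpose of this section is to prove the following bound.

\begin{theorem}\label{thm:upper}
A polygonal domain with $n$ corners has $O(n^6)$ maximal pairs.
\end{theorem}

Here is the plan. We cut $\Poly$ into trapezoids and apply Theorem~\ref{thm:convex}, with $d=4$, to each product of two trapezoids. A critical set of size four yields four shortest paths between a pair of points, and the pair minimizes the largest of the four path-length functions. By convexity, the first and last corners of the four paths determine this pair up to two choices. It remains to count the possible corners, which the shortest path maps do for us.

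\subsection{Proof of Theorem~\ref{thm:upper}}

By (F2), we need only count interior maximal pairs. Let $\T$ be a nonempty set of pairs of corners, and $\Phi$ an affine subspace of $\R^4$. A point $x\in\Phi$ is \emph{balanced} for $(\T,\Phi)$ if it minimizes $\max_{(u,v)\in\T}\len_{u,v}$ on $\Phi$ and all these functions take the same value at $x$.

\begin{lemma}\label{lem:balanced}
If $(\T,\Phi)$ has more than two balanced points, then there are nonzero vectors $\sigma,\tau\in\R^2$ such that the following holds for every balanced $(s,t)$ and every $(u,v)\in\T$. The vectors $u-s$ and $v-t$ are multiples of $\sigma$ and $\tau$, respectively. If both are nonzero, the two coefficients have opposite signs.
\end{lemma}
\begin{proof}
Let $M$ be the convex set of minimizers, and $\mu$ the minimum. At a relative interior point of $M$, some $\len_{u,v}$ equals $\mu$. Being convex and at most $\mu$ on $M$, it is constant on $M$. Hence $\|s-u\|$ and $\|t-v\|$ are both affine on $M$. So $s$ stays on a ray from $u$ and $t$ stays on a ray from $v$, with a constant sum of distances. Thus $M$ is a point or a segment.

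If three points of $M$ are balanced, one is in its relative interior. The same argument then applies to every pair of $\T$. The direction $(\sigma,\tau)$ of $M$ has the stated property, because $s$ approaches $u$ exactly as fast as $t$ recedes from $v$.
\end{proof}

\begin{lemma}\label{lem:finite}
There are finitely many interior maximal pairs, and each is strict.
\end{lemma}
\begin{proof}
Let $x$ be such a pair, and let $\T$ consist of the pairs of first and last corners of its shortest paths. Apply Lemma~\ref{lem:classes} to small disks around the two points. By part (iii), each function $\varphi$ with $\varphi(x)=\dist(x)$ has the same gradient at $x$ as the corresponding $\len_{u,v}$.

If $x$ were not balanced for $(\T,\R^4)$, all these functions would have negative derivative in some direction. Then $\dist$ would increase in the opposite direction. So $x$ is balanced. By (F1), the first corners do not lie on a line. Lemma~\ref{lem:balanced} therefore shows that each $\T$ arises from at most two maximal pairs.

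Finally, any pair close to $x$ and with the same distance is also maximal. Finiteness thus implies strictness.
\end{proof}

A strict interior local maximum persists under a small uniform change of the function. So perturbing the corners does not decrease the number of interior maximal pairs, and we assume from now on that $\Poly$ is in general position. A \emph{type} is a set $\T$ of four pairs of corners, and we write $S(\T):=\bigcap_{(u,v)\in\T}S(u,v)$.

\begin{lemma}\label{lem:types}
There are $O(n^6)$ types with $S(\T)\neq\emptyset$. For any closed segment $e\subset\Poly$, there are $O(n^5)$ types with $S(\T)\cap e\ne\emptyset$.
\end{lemma}
\begin{proof}
Let $p$ be the lexicographically smallest point of $S(\T)$. The $n$ shortest path maps have $O(n^2)$ vertices in all, and each lies in $O(n)$ of the sets $S(u,v)$. So there are $O(n^6)$ types for which $p$ is such a vertex.

Otherwise, each of the four sets either contains a neighborhood of $p$, or contains an edge of its map that passes through $p$. If there were no such edges, or if they all coincided near $p$, then $p$ would not be smallest. Hence $p$ is an isolated common point of two edges that belong to two of the four sets. There are $O(n^4)$ pairs of edges. Each gives $O(1)$ choices for $p$ and for those two sets, and the other two sets can be chosen in $O(n^2)$ ways.

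For the second claim, let $p$ be the first point of $S(\T)$ along $e$. It begins a component of $S(u,v)\cap e$ for one of the four sets. There are $O(n^2)$ such components over all $u$ and $v$. The other three sets contain $p$, and can be chosen in $O(n^3)$ ways.
\end{proof}

We now complete the proof. Take a vertical decomposition of $\Poly$ into $O(n)$ trapezoids. Choose the vertical direction so that no two corners are aligned and no point of an interior maximal pair lies on a wall. The decomposition has $O(n)$ vertices, edges and cells, every corner is a vertex, and every point lies in $O(1)$ closed trapezoids. A \emph{face} is a product of two relatively open pieces of the decomposition, each a vertex, an edge or a cell.

For each product $C=Z\times Z'$ of closed trapezoids, take the functions $\varphi_i$ of Lemma~\ref{lem:classes}. For $\eta>0$, put
\[
 f_i(x):=\varphi_i(x)+\eta\|x\|^2+c_i ,\qquad |c_i|<\eta .
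\]
Choose the constants $c_i$ so that this strictly convex family is generic on the closure of every face in $C$. For small $\eta$, each maximal pair in the interior of $C$ gives its own interior local maximum of $\min_i f_i$. By Theorem~\ref{thm:convex}, it suffices to show that there are $O(n^6)$ pairs $(C,J)$ with $J$ critical and $|J|=4$.

Let $\eta\to0$ along a sequence. By passing to a subsequence, we may assume that the collection of these pairs does not change, and that for each of them
\begin{itemize}
\item the point $x_J$ stays in one face $F$ and converges to a point $x^*=(s^*,t^*)$;
\item the four paths $\pi_{\varphi_i}(x_J)$, $i\in J$, keep their corner sequences.
\end{itemize}
By Lemma~\ref{lem:helly}, $\dim F\geq3$. So neither point of $x_J$ is a corner. Moreover, the affine hull $\Phi$ of $F$ is $\R^4$, $\ell_e\times\R^2$ or $\R^2\times\ell_e$, where $\ell_e$ is the line through an edge $e$ of the decomposition.

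The functions of $J$ lie on the lower envelope at $x_J$. Hence the four paths converge to four distinct shortest paths from $s^*$ to $t^*$. None of them can avoid the corners, since its limit would be the segment $\overline{s^*t^*}$, which would then be the only shortest path. Let $u_i$ and $v_i$ be the first and last corners of the $i$-th path at $x_J$. The part between them is a shortest path, since it is part of the limit. By (G2), the limit path is determined by $x^*$ and $(u_i,v_i)$. So these four pairs are distinct and form a type $\T$ with $s^*\in S(\T)$. Symmetrically, $t^*$ lies in the corresponding set for the reversed pairs.

By Lemma~\ref{lem:classes}(iii), $x_J$ is a local minimizer on $\Phi$ of
\[
 \max_{i\in J}\ \bigl(\len_{u_i,v_i}(x)+\eta\|x\|^2+c_i\bigr).
\]
This function is convex, so $x_J$ is a global minimizer. Passing to the limit, we see that $x^*$ is balanced for $(\T,\Phi)$.

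We claim that $(\T,\Phi)$ has at most two balanced points. By (G2), a shortest path from $s^*$ to $t^*$ is determined by its directions at those of its ends that are not corners. If there were three balanced points, Lemma~\ref{lem:balanced} would leave at most two possibilities for these directions. But we have four paths, which proves the claim.

The point $x^*$ lies in $O(1)$ products $C$, and $C$, $x^*$ and $\T$ determine $J$. Thus each $(\T,\Phi)$ arises from $O(1)$ pairs $(C,J)$. By Lemma~\ref{lem:types}, there are $O(n^6)$ types for $\Phi=\R^4$, and $O(n^5)$ types for each of the $O(n)$ edges $e$ and either side. This proves Theorem~\ref{thm:upper}. \qed

\section{Domains with Many Maximal Pairs}\label{sec:lower}

We turn to the main result.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that, for every sufficiently large $n$ and every $\epsilon>0$, some polygonal domain $\Poly$ with at most $n$ corners has the following property. For some $R\ge(1-\epsilon)\,\diam(\Poly)$, the set
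\[
 \{(s,t)\in\Poly\times\Poly\mid\dist(s,t)>R\}
\]
has at least $cn^5$ connected components that each contain an interior maximal pair. The property is preserved by all sufficiently small perturbations of the corners.
\end{theorem}

Fix an integer $k\ge3$. We first describe a function $G$ on $\R^4$ with $k^5$ separated peaks. We then build a planar network with $O(k)$ vertices whose distance function, suitably scaled, is close to $G$. Last, we thicken the network into a polygonal domain.

\subsection{A model function}

Write $e^\perp$ for the counterclockwise rotation of a vector $e$ by a right angle, and $\delta(z)$ for the distance from a real number $z$ to the nearest integer. Let $e_1,e_2,e_3$ be unit vectors with sum zero. For $y\in\R^2$, put $y_r:=\ip{e_r^\perp}{y}$. The map $y\mapsto(y_1,y_2,y_3)$ is a bijection onto the plane $y_1+y_2+y_3=0$. Given unit vectors $g_1,\dots,g_k$ and real numbers $c_1,\dots,c_k$, define for $y,\xi\in\R^2$
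\begin{equation}\label{eq:G}
 G(y,\xi):=\min\Bigl\{\ \min_{1\le r\le3}\bigl(\delta(y_r)^2-\ip{e_r}{\xi}\bigr),\ \ \min_{1\le j\le k}\bigl(c_j-\ip{g_j}{\xi}\bigr)\Bigr\}.
\end{equation}

\begin{lemma}\label{lem:model}
There are unit vectors $g_j$, distinct from each other and from the $e_r$, numbers $c_j$, and a level $\rho$ with the following property. There exist $k^5$ pairwise disjoint compact sets $W\subset\R^4$ such that $G<\rho$ on the boundary of each $W$, and $G>\rho$ at some point of each $W$. On all these sets, $|y_r|\le k^2$ for $r=1,2,3$.
\end{lemma}
\begin{proof}
Put $q_r(\xi):=\sqrt{\rho+\ip{e_r}{\xi}}$ and $\Psi:=q_1+q_2+q_3$. On the triangle where it is defined, $\Psi$ is strictly concave, and its maximum $3\sqrt\rho$ is attained at the origin. As $\rho$ decreases to $1/9$, the convex set $K:=\{\Psi\ge1\}$ shrinks to the origin. Fix $\rho>1/9$ so close to $1/9$ that $0.3<q_r<0.4$ on $2K$ for all $r$.

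Choose $k$ points on the boundary of $K$ that span a convex $k$-gon with the origin in its interior. Choose them so that no outer edge normal equals an $e_r$. By strict concavity, $\Psi>1$ at the midpoints of the edges. Dilate the polygon about the origin by a factor slightly larger than $1$. We obtain a polygon $Q\subset 2K$ with $\Psi<1$ at its vertices and $\Psi>1$ at the midpoints of its edges. The segments from the origin to these midpoints lie in $\{\Psi>1\}$. Hence $Q\cap\{\Psi\le1\}$ is a disjoint union of $k$ compact sets $Q_1,\dots,Q_k$, one around each vertex.

Write $Q=\{\xi\mid\ip{g_j}{\xi}\le h_j\text{ for all }j\}$, where the $g_j$ are the outer unit normals, and put $c_j:=\rho+h_j$. Then
\begin{equation}\label{eq:level}
 G(y,\xi)\ge\rho\iff \xi\in Q\ \text{ and }\ \delta(y_r)\ge q_r(\xi)\text{ for } r=1,2,3 .
\end{equation}

Take integers $0\le m_1<k^2$ and $-k^2\le m_2<0$, and put $m_3:=-1-m_1-m_2$. Let $\Delta_m$ be the triangle of points $y$ for which all $z_r:=y_r-m_r$ are nonnegative. Note that $z_1+z_2+z_3=1$. These $k^4$ triangles have disjoint interiors, and $|y_r|\le k^2$ on each.

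Suppose that $y\in\Delta_m$ and $G(y,\xi)\ge\rho$. By~\eqref{eq:level}, $z_r\ge\delta(y_r)\ge q_r(\xi)>0$. So $y$ is interior to $\Delta_m$, and summing over $r$ gives $\Psi(\xi)\le1$. Thus the part of $\{G\ge\rho\}$ over $\Delta_m$ splits into $k$ disjoint compact sets, according to which $Q_j$ contains $\xi$.

Each of these sets contains a point with $G>\rho$. To find one, take $\xi\in\intr Q$ close to the $j$-th vertex, so that $\Psi(\xi)<1$, and put
\[
 z_r:=q_r(\xi)+\tfrac13\bigl(1-\Psi(\xi)\bigr).
\]
These numbers sum to $1$ and satisfy $q_r(\xi)<z_r<1/2$. Hence $\delta(y_r)=z_r>q_r(\xi)$, and $G(y,\xi)>\rho$.

Let the sets $W$ be pairwise disjoint compact neighborhoods of these $k^5$ sets, each contained in its $(\intr\Delta_m)\times\R^2$. Their boundaries avoid $\{G\ge\rho\}$.
\end{proof}

\subsection{A network that realizes the model}

The network consists of two \emph{rooms} joined by $k+3$ \emph{bundles}. It depends on a large number $L$ and a much larger number $\Lambda$. In this subsection, constants in length estimates may depend on $k$. Each bundle has a direction $e$, a range $\ell$, two sets of offsets $A$ and $B$, and a delay $\kappa$, as follows.
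\begin{center}
\begin{tabular}{|l||c|c|c|c|c|}
\hline
 & $e$ & $\ell$ & $A$ & $B$ & $\kappa$\\
\hline\hline
lens $r=1,2,3$ & $e_r$ & $L$ & $\{2ki\mid -k\le i\le k\}$ & $\{2i\mid 0\le i<k\}$ & $0$\\
\hline
far bundle $j=1,\dots,k$ & $g_j$ & $L^2$ & $\{0\}$ & $\{0\}$ & $c_j$\\
\hline
\end{tabular}
\end{center}
Here $i$ ranges over integers. For a lens, the numbers $(a-b)/2$ with $a\in A$ and $b\in B$ are integers, and they include every integer in $[-k^2,k^2]$.

\paragraph{Rooms.}
Each room has its own coordinate system. For every bundle, the first room has the \emph{terminals} $u_a:=\ell e+ae^\perp$, $a\in A$, and the second room has the terminals $v_b:=\ell e+be^\perp$, $b\in B$. A room is the polygon that joins its terminals in counterclockwise order around its origin.

For large $L$, the terminals of a bundle are consecutive in this order, with increasing offsets. A side within a bundle lies on a line at distance $L$ from the origin. A side between two bundles has both ends at distance at least $L$, and subtends an angle bounded away from $0$ and $\pi$. So its line is at distance $\Omega(L)$ from the origin. Hence each room is star-shaped with respect to every point of a disk of radius $\Omega(L)$ around its origin.

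\paragraph{Chambers and wires.}
Every bundle has its own \emph{chamber}, a copy of the rectangle $[0,2L]\times[-3k^2,3k^2]$. Its left \emph{ports} are the points $(0,a)$, $a\in A$, and its right ports are the points $(2L,b)$, $b\in B$. A \emph{wire} is a simple polygonal curve. We join
\begin{itemize}
\item $u_a$ to the left port $(0,a)$ by a wire of length $\Lambda-\|u_a\|+\kappa/L$;
\item the right port $(2L,b)$ to $v_b$ by a wire of length $\Lambda-\|v_b\|$.
\end{itemize}
There are $O(k)$ wires.

\begin{lemma}\label{lem:layout}
For large $L$ and all sufficiently large $\Lambda$, the rooms, chambers and wires can be placed in the plane so that they meet only at the prescribed terminals and ports, and each wire has at most seven segments.
\end{lemma}
\begin{proof}
Choose a direction between two consecutive bundles, and call it the cut. Rotate the first room so that the cut points left, and take a vertical line $\lambda$ to the right of the room. Each wire leaves its terminal along the ray from the origin. If this ray points to the right, follow it to $\lambda$. Otherwise follow it to the boundary of a large square centered at the origin. Then follow that boundary to $\lambda$, over the top if the ray points upward and under the bottom if it points downward. Use larger squares for rays closer to the cut. These curves are disjoint. They reach $\lambda$ from bottom to top in counterclockwise order from the cut.

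Stack the chambers to the right of $\lambda$ in the same order, with gaps between them. Continue each curve by one segment to the point one unit to the right of $\lambda$ at the height of its port. These segments do not cross, because the two orders agree. Then continue horizontally, for a common distance $w$, to the ports. Treat the second room in the same way, with the same cut, and reflect it in a vertical line so that its wires reach the right ports.

Each wire now has length $w$ plus an amount independent of $w$. The horizontal parts are at least $2$ apart. So each can be replaced by a zigzag of three segments that stays within distance $1/2$ of it. For large $w$, the zigzag can be given any length between $5w/4$ and $2w$. Taking $w=2\Lambda/3$, we obtain all the prescribed lengths.
\end{proof}

Let $X$ be the union of the rooms, chambers and wires, and let $\dist_X$ be the shortest path distance in $X$. To $(y,\xi)\in\R^4$ we associate the points
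\begin{equation}\label{eq:coords}
 s:=y+\frac{\xi}{2L}\quad\text{in the first room},\qquad t:=-y+\frac{\xi}{2L}\quad\text{in the second room},
\end{equation}
each in the coordinates of its room. This is an affine bijection of $\R^4$.

\begin{lemma}\label{lem:limit}
Let $\Lambda$ be sufficiently large in terms of $L$. Uniformly on the sets $W$ of Lemma~\ref{lem:model}, and uniformly in $\Lambda$,
\[
 \dist_X(s,t)=2\Lambda+2L+\frac{G(y,\xi)}{L}+O(L^{-2}).
\]
\end{lemma}
\begin{proof}
The points $s$ and $t$ are bounded independently of $L$, so for large $L$ they see all terminals of their rooms. A route through one bundle has length $2\Lambda+O(L^2)$, while a route that traverses three or more wires has length at least $3\Lambda-O(L^2)$. Hence a shortest path uses two wires of one bundle and crosses its chamber along a segment. So $\dist_X(s,t)-2\Lambda$ is the minimum, over all bundles and all $a\in A$, $b\in B$, of
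\begin{equation}\label{eq:route}
 \bigl(\|s-u_a\|-\|u_a\|\bigr)+\bigl(\|t-v_b\|-\|v_b\|\bigr)+\sqrt{4L^2+(a-b)^2}+\frac{\kappa}{L}.
\end{equation}

Consider lens $r$. Up to errors $O(L^{-2})$, the first three terms of~\eqref{eq:route} are
\[
 -\ip{e_r}{s}+\frac{y_r^2-2ay_r}{2L},\qquad
 -\ip{e_r}{t}+\frac{y_r^2+2by_r}{2L},\qquad
 2L+\frac{(a-b)^2}{4L}.
\]
Since $s+t=\xi/L$, their sum is
\[
 2L+\frac1L\left(\Bigl(y_r-\frac{a-b}{2}\Bigr)^2-\ip{e_r}{\xi}\right).
\]
As $|y_r|\le k^2$, the minimum of the square over $a$ and $b$ is $\delta(y_r)^2$.

For far bundle $j$ the terminals are at distance $L^2$. The first two terms of~\eqref{eq:route} are then $-\ip{g_j}{s}$ and $-\ip{g_j}{t}$, up to $O(L^{-2})$. The total is $2L+(c_j-\ip{g_j}{\xi})/L+O(L^{-2})$. Taking the minimum over all bundles gives~\eqref{eq:G}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Identify each set $W$ with its image under~\eqref{eq:coords}, and put $R:=2\Lambda+2L+\rho/L$. By Lemmas~\ref{lem:model} and~\ref{lem:limit} and compactness, we can fix $L$ so large that
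\begin{equation}\label{eq:peak}
 \dist_X<R\ \text{ on the boundary of each } W,\qquad \dist_X>R\ \text{ at some point of each }W .
\end{equation}

Next we fix $\Lambda$. For every point of $X$ there is a number $p\in[0,2\Lambda]$ such that the point is within $p+O(L^2)$ of the first room and within $2\Lambda-p+O(L^2)$ of the second. Two points with parameters $p$ and $p'$ are therefore at distance at most
\[
 \min\{p+p',\,4\Lambda-p-p'\}+O(L^2)\le 2\Lambda+O(L^2).
\]
Choose $\Lambda$ so large that $R>(1-\epsilon)\,\diam(X)$.

Finally, let $\Poly_\gamma$ be the Minkowski sum of $X$ and the square $[-\gamma,\gamma]^2$. The network has $O(k)$ vertices, each of degree at most three. So for small $\gamma>0$, the set $\Poly_\gamma$ is a polygonal domain with $O(k)$ corners, the constant being absolute. Its geodesic distance $\dist_\gamma$ is at most $\dist_X$ on $X\times X$. In particular $\diam(\Poly_\gamma)\le\diam(X)+4\gamma$.

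As $\gamma\to0$, shortest paths in $\Poly_\gamma$ between two fixed points of $X$ have a subsequence that converges to a path in $X$, by the Arzel\`a--Ascoli theorem. Length is lower semicontinuous, so $\dist_\gamma\to\dist_X$ pointwise. The convergence is uniform on the sets $W$, since they lie in a product of two disks inside the rooms, on which all these functions are $1$-Lipschitz in $s$ and in $t$.

Hence, for small $\gamma$, the domain $\Poly:=\Poly_\gamma$ satisfies~\eqref{eq:peak} with $\dist$ in place of $\dist_X$, and $R>(1-\epsilon)\,\diam(\Poly)$. The maximum of $\dist$ on each $W$ is attained in the interior of $W$, at an interior maximal pair. The component of $\{\dist>R\}$ containing this pair cannot leave $W$. This gives $k^5$ distinct components. All the inequalities used are strict, so they survive small perturbations of the corners. Taking $k$ to be a small constant times $n$ proves the theorem. \qed

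\section{Concluding Remarks}\label{sec:end}

We have shown that the largest number of maximal pairs in a polygonal domain is $\Omega(n^5)$ and $O(n^6)$. Since the construction tolerates perturbation, the lower bound also holds in general position. An algorithm for the diameter with running time $o(n^5)$ must therefore discard most local maxima without visiting them, even among those whose distance is almost the diameter.

The obvious open problem is the remaining factor of $n$. We conjecture that the exponent $5$ is correct. Convexity alone will not prove this: the $4m$ convex functions $(x_r-j)^2$ on $\R^4$, with $1\le r\le4$ and $1\le j\le m$, have a lower envelope with $(m-1)^4$ local maxima. A better bound will have to use more of the geometry, presumably the fact that shortest paths with common ends do not cross.

Our construction also raises a question about other environments. It depends on having first corners at two very different distances, so that the far bundles are almost linear on the scale at which the lenses oscillate. On the surface of a convex polytope, shortest paths do not bend at vertices, and this separation of scales is not available. Can such a surface with $n$ vertices have more than $n^{4+o(1)}$ isolated maximal pairs?

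\end{document}
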